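\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{TheoremMain}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{definitions}[thm]{Definitions}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Hilbert schemes with generic Hilbert function]{On the connectedness of multigraded Hilbert schemes with generic Hilbert function}
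\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the multigraded Hilbert scheme of all ideals having the Hilbert function of $r$ general points in a product of projective spaces.
This is the parameter space on which border apolarity takes place.
For a single projective space it is connected, by a theorem of Pardue.
We prove that it is disconnected in general, which answers a question of Jelisiejew.
For every $n\geq 3$ and a suitable fixed $r$, the number of connected components in the case of $(\P^n)^p$ grows at least exponentially with $p$, and some connected components contain no saturated ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a product of $p$ projective spaces, and let $S$ be its $\N^p$-graded coordinate ring.
The Hilbert function of $r$ general points of $X$ is
$$
\h_r(v)=\min\{r,\ \dim S_v\},\qquad v\in\N^p .
$$
The homogeneous ideals with this Hilbert function, saturated or not, are parametrized by the multigraded Hilbert scheme $\HH^{\h_r}(S)$ of Haiman and Sturmfels \cite{HS}.
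This scheme is central to the border apolarity theory of Buczy\'nska and Buczy\'nski \cite{BB}, in which a tensor of border rank at most $r$ is witnessed by a point of $\HH^{\h_r}(S)$ that is a limit of ideals of $r$ points.
The theory has produced new lower bounds for the border rank of matrix multiplication \cite{CHL}, and it has raised the problem of deciding which ideals are limits of saturated ones \cite{JM}.

Hilbert schemes often have many irreducible components, but they tend to be connected.
Hartshorne proved this for the Hilbert schemes of $\P^n$ \cite{Hartshorne}, and Fogarty for the Hilbert scheme of points $\Hilb^r(X)$ of a connected projective scheme \cite{Fogarty}.
When the whole Hilbert function is fixed, connectedness holds for standard graded polynomial rings by a theorem of Pardue \cite[Theorem 34]{Pardue}, see also \cite{PS}, and for all gradings in two variables by Maclagan and Smith \cite{MS}.
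In particular, $\HH^{\h_r}(S)$ is connected when $p=1$.
In the other direction, Santos constructed disconnected toric Hilbert schemes \cite{Santos}, and Cid-Ruiz recently found disconnected Hilbert schemes of subschemes of $\P^2\times\P^1$ \cite{CidRuiz}.
Neither construction applies to $\HH^{\h_r}(S)$.
The gradings used by Santos do not come from products of projective spaces, while examples like those of Cid-Ruiz must have a non-constant Hilbert polynomial, by Fogarty's theorem.

Jelisiejew asked whether the multigraded Hilbert scheme with the generic Hilbert function is connected \cite[Problem XXXIII]{Jelisiejew}.
We show that the answer is no, over any algebraically closed field.

\begin{mainthm}
Let $n\geq 3$, and set $t=\binom{n^2+n+2}{2}$ and $r=(n+1)^2n^{t-1}$.
Let $m\geq 1$, and let $X$ be a product of projective spaces with at least $2tm$ factors equal to $\P^n$.
Then $\HH^{\h_r}(S)$ contains $2^m$ monomial ideals which have the same saturation and lie in pairwise distinct connected components.
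At least $2^m-1$ of these components contain no saturated ideal.
\end{mainthm}

\noindent
Thus an ideal with the Hilbert function of general points may be impossible to reach from an ideal of points by any chain of deformations and degenerations.
The smallest instance of the theorem is $X=(\P^3)^{182}$, with $r=16\cdot 3^{90}$.
The construction needs many factors, and it does not decide the question for products of two or three projective spaces.

The idea is to impose a closed condition in many multidegrees at once, in such a way that it cannot be relaxed in one of them without being relaxed first in the neighboring ones.
The multidegrees are the vertices and edges of a graph, described in Section \ref{SectionGraph}.
In the degree of an edge, we require the ideal to agree with an ideal generated by linear forms.
In the degree of a vertex, the adjacent edges then impose exactly $r$ conditions, so that no freedom is left.
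We prove in Section \ref{SectionLocus} that the resulting closed locus is open.
In Section \ref{SectionIdeals} we show that it is neither empty nor the whole Hilbert scheme.

\section{Preliminaries}

Let $\kk$ be an algebraically closed field of any characteristic, and let $X=\P^{n_1}\times\cdots\times\P^{n_p}$.
Its coordinate ring $S$ is the polynomial ring in the variables $x_{i,0},\ldots,x_{i,n_i}$, for $i\in[p]=\{1,\ldots,p\}$, where the degree of $x_{i,a}$ is the $i$-th unit vector of $\N^p$.
We write $A_i=\langle x_{i,0},\ldots,x_{i,n_i}\rangle$ and $y_i=x_{i,n_i}$.
A subset $F\subseteq[p]$ is identified with its indicator vector in $\N^p$, so that
$$
S_F=\bigotimes_{i\in F}A_i .
$$
We abbreviate $F\cup\{i\}$ and $F\setminus\{i\}$ to $F+i$ and $F-i$.
Saturation is taken with respect to the irrelevant ideal, which is generated by $S_{[p]}$.

The {\bf multigraded Hilbert scheme} $\HH=\HH^{\h_r}(S)$ is a projective scheme over $\kk$ \cite[Theorem 1.1, Corollary 1.2]{HS}.
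Its points with values in a local $\kk$-algebra $O$ are the homogeneous ideals $\wt I\subseteq S\otimes O$ such that $(S_v\otimes O)/\wt I_v$ is free of rank $\h_r(v)$ for all $v$.
The notation $I\in\HH$ refers to a $\kk$-point.

A monomial is {\bf affine} if it involves none of the variables $x_{i,0}$.
Let $\Mon(v)$ be the set of affine monomials of degree at most $v$ in each coordinate.
Setting all $x_{i,0}=1$ gives a bijection from the monomials of $S_v$ to $\Mon(v)$, called dehomogenization.

\begin{lemma}\label{LemmaMonomial}
Let $\Gamma_v\subseteq\Mon(v)$, for $v\in\N^p$, be subsets such that
\begin{enumerate}
\item $|\Gamma_v|=\h_r(v)$,
\item $\Gamma_v$ is closed under taking divisors,
\item $\Gamma_v\cap\Mon(u)\subseteq\Gamma_u$ whenever $u\leq v$.
\end{enumerate}
Then there is a monomial ideal $I\in\HH$ such that a monomial of degree $v$ lies outside $I$ if and only if its dehomogenization is in $\Gamma_v$.
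\end{lemma}

\begin{proof}
By (2) and (3), the monomials declared to lie outside $I$ form a set closed under taking divisors.
The remaining ones therefore span an ideal, which has Hilbert function $\h_r$ by (1).
\end{proof}

We will also use the following standard reduction to Borel-fixed points.

\begin{lemma}\label{LemmaBorel}
Let a connected solvable linear algebraic group $B$ act on $\HH$, and let $\YY\subseteq\HH$ be a closed $B$-stable subset.
If $\YY$ contains a neighborhood in $\HH$ of each of its $B$-fixed points, then $\YY$ is open.
\end{lemma}

\begin{proof}
The set $\YY\cap\ov{\HH\setminus\YY}$ is projective and $B$-stable, and it has no fixed point.
By Borel's fixed point theorem it is empty.
\end{proof}

For the rest of the paper we fix $n\geq3$, and we set
$$
N=n^2+n+1,\qquad t=\binom{N+1}{2},\qquad r=(n+1)^2n^{t-1}.
$$
These numbers are chosen so that
\begin{equation}\label{EquationNumbers}
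r=n^t+Nn^{t-1}\qquad\text{and}\qquad r\leq n^{t+2}.
\end{equation}

\section{A graph of multidegrees}\label{SectionGraph}

This section sets up the multidegrees in which conditions will be imposed.
Let $E$ be the set of $2$-element subsets of $\{0,\ldots,N\}$, so that $|E|=t$.
We denote symmetric difference by $\triangle$.

A {\bf frame} is a set $W\subseteq[p]$ of $2t$ indices $i$ with $n_i=n$, together with a bijection $W\cong E\times\{0,1\}$.
It is partitioned into the {\bf pairs} $P_e=\{(e,0),(e,1)\}$, for $e\in E$.
If $i\in P_e$, we say that $i$ lies over $e$, and we denote the other element of $P_e$ by $i'$.
A {\bf transversal} is a subset $L\subseteq W$ containing exactly one element of each pair.
Let $D(L)\subseteq\{0,\ldots,N\}$ be the symmetric difference of $\{0\}$ and of all the sets $e\in E$ with $(e,1)\in L$.
It has odd cardinality, and for $i\in L$ lying over $e$ we have
\begin{equation}\label{EquationSwitch}
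D(L-i+i')=D(L)\,\triangle\, e .
\end{equation}

\begin{definitions}
A {\bf node} is a transversal $L$ such that $D(L)$ consists of one element, called the {\bf base} of $L$.

An element $i$ of a node $L$ is {\bf active} in $L$ if it lies over a set $e$ containing the base of $L$, and {\bf inactive} in $L$ otherwise.

A {\bf link} is the union $U$ of two nodes which differ in exactly one pair.
We denote this pair by $P(U)$, and we set $U^\circ=U\setminus P(U)$.
\end{definitions}

A node has $t$ elements, $N$ of which are active.
A link has $t+1$ elements, and it contains exactly two nodes.
The graph formed by the nodes and links is a familiar one, namely the mod $2$ homology cover of the complete graph on $N+1$ vertices.
We only need the following properties.

\begin{lemma}\label{LemmaGraph}
Fix a frame $W$.
\begin{enumerate}
\item The links containing a node $L$ are the sets $U=L+i'$, with $i$ active in $L$.
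For such a link, $U^\circ=L-i$, and the other node in $U$ is $U-i$.
\item If $U$ is a link, then each $j\in U^\circ$ is inactive in at least one of the two nodes of $U$.
\item Let $j\neq k$ be inactive elements of a node $L$.
There is a link $U=L\cup L'$ such that $j,k\in U^\circ$, the element $j$ is inactive in $L'$, and $k$ is active in $L'$.
\item A transversal which is not a node differs in exactly one pair from at most three nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a node with base $a$.
The set $\{a\}\triangle e$ is a singleton if and only if $a\in e$, so (1) follows from \eqref{EquationSwitch}.
It also follows that, if $P(U)=P_e$, then the bases of the two nodes of $U$ are the two elements of $e$.
No other member of $E$ contains both of them, which gives (2).

For (3), let $j$ and $k$ lie over $e$ and $f$.
Then $e\neq f$ and $a\notin e\cup f$.
Choose $c\in f\setminus e$, and let $U=L\cup P_{\{a,c\}}$.
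The other node of $U$ has base $c$, so it has the required properties.

For (4), let $F$ be a transversal with $|D(F)|\geq 3$.
The set $D(F)\triangle e$ can be a singleton only if $|D(F)|=3$ and $e\subseteq D(F)$.
\end{proof}

\section{An open and closed locus in the Hilbert scheme}\label{SectionLocus}

In this section we attach a union of connected components of $\HH$ to a frame $W$.
Consider the couples $(U,j)$, where $U$ is a link and $j\in U^\circ$.
Let $\sim$ be the equivalence relation generated by declaring $(U_1,j)\sim(U_2,j)$ whenever $U_1$ and $U_2$ contain a common node in which $j$ is inactive.
A family indexed by these couples is called {\bf compatible} if it is constant on equivalence classes.

\begin{definition}\label{DefinitionLocus}
Let $\YY_W$ be the locus of ideals $I\in\HH$ for which there is a compatible family of nonzero linear forms $\ell_{U,j}\in A_j$ with
\begin{equation}\label{EquationLocus}
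I_U=\sum_{j\in U^\circ}\ell_{U,j}\,S_{U-j}\qquad\text{for every link } U.
\end{equation}
\end{definition}

The right-hand side of \eqref{EquationLocus} has codimension $(n+1)^2n^{t-1}=r$ in $S_U$.
Compatible families of lines $\langle\ell_{U,j}\rangle$ are parametrized by a product $\GG$ of projective spaces.
Both $\GG$ and $\HH$ map to the product, over all links $U$, of the Grassmannians of codimension $r$ subspaces of $S_U$.
We regard $\YY_W$ as the preimage in $\HH$ of the scheme-theoretic image of $\GG$.
In particular, it is a closed subscheme.
The linear forms can be recovered from an ideal $I\in\YY_W$, since \eqref{EquationLocus} gives
\begin{equation}\label{EquationRecover}
\{f\in A_j : fS_{U-j}\subseteq I_U\}=
\begin{cases}
\langle\ell_{U,j}\rangle & \text{if } j\in U^\circ,\\
0 & \text{if } j\in P(U).
\end{cases}
\end{equation}

We say that $I\in\YY_W$ is {\bf standard} if \eqref{EquationLocus} holds with $\ell_{U,j}=y_j$ for all $(U,j)$.
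A standard ideal is also determined in the degrees of the nodes.

\begin{lemma}\label{LemmaNode}
Let $I\in\YY_W$ be standard and let $L$ be a node. Then
$$
I_L=\bigcap_{U\supseteq L}\ \sum_{j\in U^\circ}y_jS_{L-j},
$$
where $U$ runs over the links containing $L$.
In particular, $y_jS_{L-j}\subseteq I_L$ for all $j$ inactive in $L$, and $y_jy_kS_{L-j-k}\subseteq I_L$ for all $j\neq k$ in $L$.
\end{lemma}

\begin{proof}
If $U=L+i'$ is a link, then $I_LA_{i'}\subseteq I_U$. This gives the inclusion $\subseteq$.
By Lemma \ref{LemmaGraph} (1), a monomial of $S_L$ lies outside the right-hand side if and only if it is divisible either by no $y_j$, or by exactly one $y_j$ and this $j$ is active.
There are $n^t+Nn^{t-1}=r$ such monomials.
Since $I_L$ also has codimension $r$, equality holds.
\end{proof}

The next lemma is the linear algebra behind the deformation theory of standard ideals.
Let $\pi_j:A_j\to\ov A_j=A_j/\langle y_j\rangle$ be the projection, and set $\ov S_F=\bigotimes_{j\in F}\ov A_j$.
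If $I$ is standard, $R=S/I$, and $U$ is a link with $P(U)=\{i,i'\}$, then
$$
R_U=A_i\otimes A_{i'}\otimes\ov S_{U^\circ}.
$$
Tensor factors are labeled by their indices, and we reorder them freely.

\begin{lemma}\label{LemmaLinear}
Let $I\in\YY_W$ be standard, and let $\psi_U:I_U\to R_U$ be a linear map for each link $U$.
Assume the following for every node $L$ and every $q\in I_L$.
\begin{enumerate}
\item[(a)] For each link $U=L+i'$ there is $g\in S_L$ such that $\psi_U(qx)$ is the class of $gx$ for all $x\in A_{i'}$.
\item[(b)] If $q\in y_jS_{L-j}$ for some $j$ inactive in $L$, then the same $g$ can be used in (a) for all links containing $L$.
\end{enumerate}
Then there is a compatible family $\lambda_{U,j}\in\ov A_j$ such that $\psi_U(y_jh)=\lambda_{U,j}h$ in $R_U$, for all links $U$, all $j\in U^\circ$ and all $h\in S_{U-j}$.
\end{lemma}

\begin{proof}
Let $L$ be a node and $U=L+i'$ a link.
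By (a), there is a unique linear map $\chi_{U,L}:I_L\to A_i\otimes\ov S_{U^\circ}$ such that
$$
\psi_U(qx')=\chi_{U,L}(q)\otimes x'\qquad\text{for all } q\in I_L,\ x'\in A_{i'}.
$$
Fix $j\in W$.
For each node $L$ in which $j$ is inactive, define
$$
\varphi_L:S_{L-j}\longrightarrow\ov S_L,\qquad
\varphi_L(h)=(\pi_i\otimes\mathrm{id})\big(\chi_{U,L}(y_jh)\big).
$$
By (b), this does not depend on the link $U=L+i'$.
We view $\varphi_L$ as a tensor in
$$
\ov A_j\otimes\bigotimes_{k\in L-j}\Hom(A_k,\ov A_k),
$$
and we say that it is divisible by $\pi_k$ if it is the tensor product of $\pi_k$ with a tensor in the other factors.
We show that $\varphi_L$ is divisible by $\pi_k$ for all $k\in L-j$.

\emph{Active indices.}
Let $i$ be active in $L$, and set $U=L+i'$ and $L'=U-i$.
Let $x\in A_i$ and $h\in S_{U^\circ-j}$.
By Lemma \ref{LemmaNode} we have $y_jxh\in I_L$ and $y_jy_{i'}h\in I_{L'}$, whether or not $j$ is active in $L'$.
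Computing $\psi_U(y_jxy_{i'}h)$ from each of the two nodes gives
$$
\chi_{U,L}(y_jxh)\otimes y_{i'}=x\otimes\chi_{U,L'}(y_jy_{i'}h).
$$
Contract the factor $A_{i'}$ with a functional taking the value $1$ on $y_{i'}$.
We obtain a linear map $\theta_U:S_{U^\circ-j}\to\ov S_{U^\circ}$ with $\chi_{U,L}(y_jxh)=x\otimes\theta_U(h)$.
Therefore
\begin{equation}\label{EquationTheta}
\psi_U(y_jxx'h)=x\otimes x'\otimes\theta_U(h)\qquad\text{for all } x\in A_i,\ x'\in A_{i'},
\end{equation}
and $\varphi_L=\pi_i\otimes\theta_U$ is divisible by $\pi_i$.
Equation \eqref{EquationTheta} determines $\theta_U$ and is symmetric in the two nodes.
Hence, if $j$ is inactive in $L'$ as well, then $\varphi_{L'}=\pi_{i'}\otimes\theta_U$.

\emph{Inactive indices.}
Let $k\neq j$ be inactive in $L$, and choose $U=L\cup L'$ as in Lemma \ref{LemmaGraph} (3), with $P(U)=\{i,i'\}$ and $i\in L$.
Since $k$ is active in $L'$, the previous paragraph shows that $\varphi_{L'}=\pi_{i'}\otimes\theta_U$ is divisible by $\pi_k$.
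Then so is $\theta_U$, and so is $\varphi_L=\pi_i\otimes\theta_U$.

It follows that $\varphi_L=\lambda_L\otimes\bigotimes_{k\in L-j}\pi_k$ for some $\lambda_L\in\ov A_j$.
By \eqref{EquationTheta}, every link $U$ containing $L$ satisfies
\begin{equation}\label{EquationLambda}
\psi_U(y_jh)=\lambda_Lh\qquad\text{for all } h\in S_{U-j}.
\end{equation}
Given a link $U$ with $j\in U^\circ$, choose by Lemma \ref{LemmaGraph} (2) a node $L\subseteq U$ in which $j$ is inactive, and set $\lambda_{U,j}=\lambda_L$.
By \eqref{EquationLambda} this is independent of the choice of $L$, and therefore the family is compatible.
\end{proof}

We do not know that $\YY_W$ is smooth, so a comparison of tangent spaces would not be enough.
We work instead over an arbitrary Artinian base.

\begin{lemma}\label{LemmaDeformation}
Let $(O,\m)$ be an Artinian local $\kk$-algebra with residue field $\kk$.
Let $\wt I$ be an $O$-point of $\HH$ whose reduction $I$ is a standard point of $\YY_W$.
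There is a compatible family $\ell_{U,j}\in A_j\otimes O$, with $\ell_{U,j}\equiv y_j \pmod\m$, such that
$$
\wt I_U=\sum_{j\in U^\circ}\ell_{U,j}\,(S_{U-j}\otimes O)\qquad\text{for every link } U.
$$
\end{lemma}

\begin{proof}
We use induction on the length of $O$, the case $O=\kk$ being clear.
Choose $0\neq\varepsilon\in\m$ with $\varepsilon\m=0$.
Take the compatible family given by induction over $O/(\varepsilon)$, and lift it to a compatible family $\ell_{U,j}$ over $O$.
For a link $U=L+i'$ set
$$
J_U=\sum_{j\in U^\circ}\ell_{U,j}(S_{U-j}\otimes O),\qquad
J_{U,L}=\sum_{j\in U^\circ}\ell_{U,j}(S_{L-j}\otimes O).
$$
These are direct summands of $S_U\otimes O$ and $S_L\otimes O$, and $J_U=J_{U,L}\otimes A_{i'}$.
Modulo $\varepsilon$ we have $\wt I_U=J_U$, and hence $\wt I_L\subseteq J_{U,L}$.

Let $\wt R=(S\otimes O)/\wt I$ and $R=S/I$.
The map $J_U\to\wt R_U$ takes values in $\varepsilon\wt R_U\cong R_U$, so it factors through $J_U/\m J_U=I_U$.
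This defines a linear map $\psi_U:I_U\to R_U$.
Explicitly, if $\wt q\in J_U$ lifts $q\in I_U$, then the class of $\wt q$ in $\wt R_U$ is $\varepsilon\psi_U(q)$.
We check the hypotheses of Lemma \ref{LemmaLinear}.

(a) Let $q\in I_L$ and lift it to $f\in\wt I_L$.
Since $\wt I_L\subseteq J_{U,L}$ modulo $\varepsilon$, there is $g\in S_L$ with $f+\varepsilon g\in J_{U,L}$.
For $x\in A_{i'}$, the element $(f+\varepsilon g)x\in J_U$ lifts $qx$, and $fx\in\wt I_U$.
Thus $\psi_U(qx)$ is the class of $gx$.

(b) Let $q=y_jh$ with $j$ inactive in $L$.
By compatibility, $\wt q=\ell_{U,j}h$ is the same for all links $U\supseteq L$, and it lies in every $J_{U,L}$.
Modulo $\varepsilon$ there is a natural map of free $O/(\varepsilon)$-modules
$$
\wt R_L\otimes_O O/(\varepsilon)\longrightarrow
\bigoplus_{U\supseteq L}\big((S_L\otimes O)/J_{U,L}\big)\otimes_O O/(\varepsilon).
$$
It is injective modulo $\m$ by Lemma \ref{LemmaNode}, so it is injective.
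The class of $\wt q$ is in its kernel.
Hence $\wt q=f+\varepsilon g$ with $f\in\wt I_L$ and $g\in S_L$.
These $f$ and $g$ can be used in the proof of (a) for all $U\supseteq L$.

Let $\lambda_{U,j}$ be given by Lemma \ref{LemmaLinear}, and lift it to a compatible family of elements of the spaces $A_j$.
For all $h\in S_{U-j}$, the class of $(\ell_{U,j}-\varepsilon\lambda_{U,j})h$ in $\wt R_U$ is zero.
After replacing $\ell_{U,j}$ by $\ell_{U,j}-\varepsilon\lambda_{U,j}$ we therefore have $J_U\subseteq\wt I_U$.
The quotients of $S_U\otimes O$ by these two submodules are free of rank $r$, so the submodules are equal.
\end{proof}

\begin{prop}\label{PropositionOpen}
The locus $\YY_W$ is open and closed in $\HH$, and it contains no saturated ideal.
\end{prop}

\begin{proof}
Let $B=\prod_{j\in W}B_j$, where $B_j\subseteq\mathrm{GL}(A_j)$ is a Borel subgroup whose unique invariant line in $A_j$ is $\langle y_j\rangle$.
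The closed set $\YY_W$ is $B$-stable.
If $I\in\YY_W$ is $B$-fixed, then the lines $\langle\ell_{U,j}\rangle$ are invariant by \eqref{EquationRecover}, so $I$ is standard.
By Lemma \ref{LemmaDeformation}, every infinitesimal neighborhood of $I$ in $\HH$ is contained in the subscheme $\YY_W$.
By Krull's intersection theorem, the ideal of $\YY_W$ in the local ring $\mathcal O_{\HH,I}$ is zero.
So $\YY_W$ contains a neighborhood of $I$, and it is open by Lemma \ref{LemmaBorel}.

If $I\in\YY_W$, then $\ell_{U,j}S_{U-j}\subseteq I$, so the linear form $\ell_{U,j}$ belongs to the saturation of $I$.
But $I$ contains no nonzero element of $A_j$, because $r\geq n+1$.
\end{proof}

\section{Monomial ideals with generic Hilbert function}\label{SectionIdeals}

It remains to extend the conditions of Definition \ref{DefinitionLocus} to an ideal that has the right codimension in every multidegree.
Let $W_1,\ldots,W_m$ be disjoint frames, and let $K\subseteq[p]$ be their union, with its natural order.
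We fix a subset $\Sigma\subseteq\{1,\ldots,m\}$, and we call a node or a link {\bf selected} if it belongs to a frame $W_s$ with $s\in\Sigma$.

The {\bf type} of a monomial $\mu\in\Mon(K)$ is the set of indices $j$ such that $y_j$ divides $\mu$.
A {\bf complex} on $F\subseteq K$ is a family $\Phi$ of nonempty subsets of $F$, closed under taking nonempty subsets, each member of which is a singleton or a pair $P_e$ of one of the frames.
We write $\Phi|_G$ for the family of members of $\Phi$ contained in $G$.
Let $M_F(\Phi)$ be the set of monomials in $\Mon(F)$ whose type is empty or belongs to $\Phi$.
This set is closed under taking divisors.
There are $n^{|F|-|\tau|}$ monomials of type $\tau\subseteq F$ in $\Mon(F)$, so
\begin{equation}\label{EquationWeight}
|M_F(\Phi)|=n^{|F|-1}\big(n+w(\Phi)\big),\qquad\text{where}\quad w(\Phi)=\sum_{\tau\in\Phi}n^{1-|\tau|}.
\end{equation}
We call $w(\Phi)$ the weight of $\Phi$.
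A set $F\subseteq K$ is {\bf critical} if $t-1\leq|F|\leq t+1$.
For such a set, $|M_F(\Phi)|=r$ holds exactly when $w(\Phi)=b_{|F|}$, where
$$
b_{t+1}=2+\frac1n,\qquad b_t=N,\qquad b_{t-1}=n^3+2n^2.
$$

In the next lemma, $\Phi_F$ records the types that must be used in degree $F$, and $\Psi_F$ the types that may be used.

\begin{lemma}\label{LemmaComplexes}
There are complexes $\Phi_F\subseteq\Psi_F$ on the critical sets $F$ such that
\begin{enumerate}
\item $w(\Phi_F)\leq b_{|F|}\leq w(\Psi_F)$,
\item $\Psi_G|_F\subseteq\Phi_F$ whenever $F\subsetneq G$ are critical,
\item if $U$ is a selected link, then $\Phi_U=\Psi_U$ consists of the nonempty subsets of $P(U)$,
\item if $|T|=t+1$ and $T$ is not a selected link, then $\Psi_T$ consists of three singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the complexes in decreasing order of cardinality.

\emph{Sets $T$ with $|T|=t+1$.}
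If $T$ is a selected link, we use (3) as the definition, and the weight is $2+\frac1n$.
Otherwise $T$ contains at most one selected node, since two nodes in $T$ belong to the same frame and differ in one pair.
We then set $\Phi_T=\emptyset$.
If $T$ contains a selected node $L$, let $\Psi_T$ consist of the three smallest active elements of $L$.
If it contains none, let $\Psi_T$ consist of the three smallest elements of $T$.
Here and below, elements are identified with singletons.
Condition (1) holds.

\emph{Sets $G$ with $|G|=t$.}
Let $\Phi_G$ be the union of the complexes $\Psi_T|_G$, over all $T\supseteq G$ with $|T|=t+1$.
If $G$ is a selected node, then Lemma \ref{LemmaGraph} (1) shows that $\Phi_G$ consists exactly of the $N$ active elements of $G$.
In this case we set $\Psi_G=\Phi_G$, and (1) holds.

Suppose that $G$ is not a selected node.
The sets $T$ containing no selected node contribute only elements among the three smallest of $G$.
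We claim that at most three of the sets $T$ contain a selected node.
Such a node has $t-1$ elements in $G$, so its frame $W_s$ is determined by $G$, and $T$ meets every pair of $W_s$.
If $G$ misses a pair of $W_s$, there are at most two choices for $T$.
Otherwise $G$ is a transversal of $W_s$ which is not a node, and the claim follows from Lemma \ref{LemmaGraph} (4).
Since each $\Psi_T$ has weight at most $3$, we get
$$
w(\Phi_G)\leq 3+3\cdot3<13\leq N.
$$
Let $\Psi_G$ be the union of $\Phi_G$ and the $N$ smallest elements of $G$. Then (1) holds.

\emph{Sets $F$ with $|F|=t-1$.}
Let $\Phi_F$ be the union of the complexes $\Psi_G|_F$, over all $G\supseteq F$ with $|G|=t$.
Consider a member $\tau$ of $\Phi_F$ which is not one of the $N$ smallest elements of $F$.
By construction, $\tau\in\Psi_T$ for some $T\supseteq F$ of cardinality $t+1$ that contains a selected node.
This node has at least $t-2$ elements in $F$, so its frame is again determined by $F$.
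Since $|F|<t$, we can fix a pair $\{i,i'\}$ of this frame which is disjoint from $F$, independently of $\tau$.
The set $T$ contains $i$ or $i'$, so $\tau\in\Phi_{F+i}\cup\Phi_{F+i'}$.
As $n\geq3$, it follows that
$$
w(\Phi_F)\leq 3N\leq n^3+2n^2.
$$
Let $\Psi_F$ be the union of $\Phi_F$ and all singletons of $F$.
Its weight is at least $t-1\geq n^3+2n^2$, so (1) holds.

Finally, (2) holds by definition when $|G|=|F|+1$, and the case $|G|=|F|+2$ follows by passing through an intermediate set.
\end{proof}

\begin{prop}\label{PropositionIdeals}
For each $\Sigma\subseteq\{1,\ldots,m\}$ there is a monomial ideal $I^\Sigma\in\HH$ such that
$$
I^\Sigma\in\YY_{W_s}\iff s\in\Sigma.
$$
These ideals can be chosen to have the same saturation.
\end{prop}

\begin{proof}
Divide the affine monomials into three classes.
Class $0$ consists of the monomials in $\Mon(K)$ of empty type.
Class $1$ consists of the monomials in $\Mon(K)$ whose type is a singleton or a pair of one of $W_1,\ldots,W_m$.
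Class $2$ consists of all the others.
Order the affine monomials first by class, then by total degree, and then lexicographically.
Every proper divisor of a monomial precedes it, and the order does not depend on $\Sigma$.

For each critical set $F$, Lemma \ref{LemmaComplexes} (1) allows us to choose a set $\Lambda_F$ of $r$ monomials with
$$
M_F(\Phi_F)\subseteq\Lambda_F\subseteq M_F(\Psi_F).
$$
By adding monomials to $M_F(\Phi_F)$ in increasing order, we make $\Lambda_F$ closed under taking divisors.
For $v\in\N^p$ let $\sigma(v)=\{j\in K: v_j>0\}$.
If $\sigma(v)$ is critical, set $\Gamma_v=\Lambda_{\sigma(v)}$.
Otherwise, let $\Gamma_v$ consist of the first $\h_r(v)$ elements of $\Mon(v)$.
Conditions (1) and (2) of Lemma \ref{LemmaMonomial} hold.
For condition (3) we need two observations.
\begin{enumerate}
\item[(i)] If $|\sigma(v)|\geq t+2$, then all monomials in $\Gamma_v$ have class $0$.
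Indeed, $\Mon(v)$ contains at least $n^{t+2}\geq r$ monomials of class $0$, by \eqref{EquationNumbers}.
\item[(ii)] If $|\sigma(v)|\leq t-2$, then $\Gamma_v$ contains all monomials of class $0$ or $1$ in $\Mon(v)$.
Indeed, by \eqref{EquationWeight} there are at most $n^{t-3}\big(n+t+\frac{t}{2n}\big)$ of them.
Setting $c=n(n+1)\geq12$, we have $r=n^{t-3}c^2$ and
$$
n+t+\frac t{2n}\leq c+\frac7{12}(c+1)(c+2)\leq c^2.
$$
\end{enumerate}

Let $u\leq v$, so that $\sigma(u)\subseteq\sigma(v)$. We check that $\Gamma_v\cap\Mon(u)\subseteq\Gamma_u$.
If neither set is critical, this holds because a monomial of $\Mon(u)$ which is among the first $r$ of $\Mon(v)$ is also among the first $r$ of $\Mon(u)$.
If both are critical, then either they are equal or Lemma \ref{LemmaComplexes} (2) applies.
If only $\sigma(u)$ is critical, we use (i) and the fact that $\Gamma_u$ contains all monomials of class $0$ in $\Mon(u)$.
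If only $\sigma(v)$ is critical, we use (ii).
Lemma \ref{LemmaMonomial} now provides a monomial ideal $I^\Sigma\in\HH$.
For $v\geq(1,\ldots,1)$ the set $\sigma(v)=K$ is not critical, so $I^\Sigma_v$ does not depend on $\Sigma$.
Hence neither does the saturation of $I^\Sigma$.

Let $U$ be a link of $W_s$.
If $s\in\Sigma$, then by Lemma \ref{LemmaComplexes} (3) a monomial of $S_U$ lies in $I^\Sigma$ if and only if it is divisible by $y_j$ for some $j\in U^\circ$.
So $I^\Sigma$ is a standard point of $\YY_{W_s}$.

If $s\notin\Sigma$, then $\Psi_U$ consists of three singletons by Lemma \ref{LemmaComplexes} (4).
Since $b_{t+1}>2$, each of them is the type of a monomial in $\Lambda_U$.
Moreover, $\Lambda_U$ contains all monomials of empty type in $\Mon(U)$.
Thus there are three indices $j\in U$ for which every variable of $A_j$ divides a monomial of $S_U$ outside $I^\Sigma$.
As $I^\Sigma$ is a monomial ideal, the space $\{f\in A_j: fS_{U-j}\subseteq I^\Sigma_U\}$ is zero for these three indices.
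By \eqref{EquationRecover}, for an ideal in $\YY_{W_s}$ this space vanishes for only two indices.
So $I^\Sigma\notin\YY_{W_s}$.
\end{proof}

Combining the two propositions gives the main result.

\begin{thm}\label{TheoremMain}
Let $n\geq 3$, and set $t=\binom{n^2+n+2}{2}$ and $r=(n+1)^2n^{t-1}$.
Let $m\geq 1$, and let $X$ be a product of projective spaces with at least $2tm$ factors equal to $\P^n$.
Then $\HH^{\h_r}(S)$ contains $2^m$ monomial ideals which have the same saturation and lie in pairwise distinct connected components.
At least $2^m-1$ of these components contain no saturated ideal.
\end{thm}

\begin{proof}
Choose disjoint frames $W_1,\ldots,W_m$.
By Proposition \ref{PropositionOpen}, each $\YY_{W_s}$ is a union of connected components of $\HH$.
Any two of the ideals $I^\Sigma$ of Proposition \ref{PropositionIdeals} are separated by one of these loci.
If $\Sigma\neq\emptyset$, the connected component of $I^\Sigma$ lies in some $\YY_{W_s}$, and so it contains no saturated ideal.
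\end{proof}

\begin{remark}
The ideals $I^\Sigma$ all define the same subscheme of $X$, so they lie in one fiber of the natural map $\HH^{\h_r}(S)\to\Hilb^r(X)$.
The components are therefore not distinguished by any property of the subschemes.
They are distinguished by the pieces $I_v$ with $v\in\{0,1\}^p$, which are the ones that can impose nontrivial apolarity conditions on a tensor with $p$ factors.
\end{remark}

\end{document}
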